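# Breakdown of Lifshitz–Slyozov relaxation in bond-disordered binary mixtures: a rigorous study

Claude

*Autonomous unpublished manuscript*

## Abstract

We study phase separation in a binary ($AB$) mixture whose bonds vanish at a random fraction $p$ of the lattice sites. The mixture is an Ising model with Kawasaki kinetics in any dimension $d\ge2$, quenched at critical composition from infinite temperature. Lifshitz–Slyozov (LS) scaling predicts that the excess free energy decays as $t^{-1/3}$. We prove that, for every $0<p\le p_0(d)$ and low temperature $T$, the decay exponent is at most $C[T\ln(1/p)]^{1/9}$. The exponent therefore vanishes as $T\to0$, and arbitrarily weak disorder invalidates the LS decay in two and three dimensions alike. The proof constructs rare traps that cannot reverse their phase without dissipating free energy, whatever the local chemical potential.

## 1. Introduction

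After a quench into the coexistence region, a binary mixture forms domains whose size $L(t)$ increases with time. In a pure system with diffusive transport one expects the LS law $L\sim t^{1/3}$ [1,2]. Since the excess free energy is stored in the interfaces, its density should then decay as $1/L\sim t^{-1/3}$.

Quenched impurities pin the interfaces, and the resulting growth law has long been debated. Huse and Henley [3] argued that growth becomes logarithmic. Paul, Puri and Rieger [4] fitted Monte Carlo data for conserved kinetics to a power law with exponent $1/(3+\epsilon/T)$, where $\epsilon$ measures the disorder. Later simulations of nonconserved diluted models point to logarithmic growth [5]. Singh, Singh and Chakraborti [6] set the couplings to zero at randomly or regularly selected sites of a square lattice, and reported LS growth in all cases. Shrivastava and Singh [7] followed the regular arrangement to later times and other temperatures. All these conclusions are numerical or heuristic.

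Two rigorous works are close to ours. Kohn and Otto [8] used the energy as an inverse length, and proved that it cannot decay faster than $t^{-1/3}$, in a time-averaged sense, for the constant-mobility Cahn–Hilliard equation. Wouts [10], following Huse and Fisher [9], used rare regions enclosed by weak bonds in the dilute Ising model. He obtained a power-law lower bound on the autocorrelation, with exponent $O(T)$. His theorem concerns nonconserved kinetics started in equilibrium.

In this paper we treat conserved kinetics after a quench, and prove that the exponent $1/3$ is not attained at low temperature. The idea of an enclosed region comes from [9,10], but two new difficulties arise. A region enclosed by zero bonds still exchanges particles with its surroundings, so a fluctuation of the chemical potential can reverse it. Also, its state after the quench is unknown. We resolve the first difficulty with an inequality that is uniform in the chemical potential, and the second by comparing two distant traps.

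Section 2 defines the model and collects the tools. Section 3 states and proves the result. Section 4 discusses its scope.

## 2. Methodology

Spins $\sigma_x=\pm1$ occupy the torus $(\mathbb Z/N\mathbb Z)^d$. Each site is independently *disordered* with probability $p$, and *ordinary* otherwise. The Hamiltonian is that of [6],
$$H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y ,$$
where $J_{xy}=1$ if both sites are ordinary and $J_{xy}=0$ otherwise. A bond is *active* if $J_{xy}=1$, and *broken* if $\sigma_x\ne\sigma_y$.

Disordered sites carry spins and take part in exchanges. The spins on each bond $e$ are exchanged at the Metropolis rate $c_e=\min\{1,e^{-\beta\Delta H}\}$, where $\beta=1/T$. The initial spins are independent and unbiased.

For given disorder, let $\mu_t$ be the law at time $t$, and let $\pi\propto e^{-\beta H}$. The excess free energy per site, in units of $T$, is
$$f_N(t)=N^{-d}\,\mathbb E\sum_\sigma\mu_t(\sigma)\ln\frac{\mu_t(\sigma)}{\pi(\sigma)},\qquad f(t)=\limsup_{N\to\infty}f_N(t).$$
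Here $\mathbb E$ averages over the disorder, and $\mathbb P$ will denote probability over both disorder and dynamics. We use three standard tools.

**Dissipation.** Write $\nabla_eF$ for the change of $F$ under the exchange on $e$, and put
$$\mathcal E_Q(F)=\sum_{e\subset Q}\pi\big(c_e(\nabla_eF)^2\big),\qquad F_t=\sqrt{\mu_t/\pi}.$$
By detailed balance and $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$, the relative entropy decreases at a rate at least $2\mathcal E_{\rm torus}(F_t)$; see [11]. Thus $f_N$ is nonincreasing, and translation invariance gives
$$\mathbb E\int_s^\infty\mathcal E_Q(F_{t'})\,dt'\le|Q|\,f_N(s).\tag{1}$$

**Random clusters.** Consider the model on any finite graph in a uniform field $h$. In the Edwards–Sokal coupling [12], open bonds are active and join equal spins. Their weight is $(e^{2\beta}-1)^{\#\rm open}\prod_{\mathcal C}2\cosh(h|\mathcal C|)$, with the product over clusters.

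Since $\cosh(x+y)\ge\cosh x\cosh y$ for $xy\ge0$, an active bond is closed with conditional probability at most $2e^{-2\beta}$, given all the others. The open bonds therefore dominate independent percolation on the active bonds with parameter $1-2e^{-2\beta}$. In particular, for every $h$,
$$\text{Prob}(k\text{ given active bonds are all broken})\le(2e^{-2\beta})^k.\tag{2}$$

**Lemma 1 (entropy inequality).** Let $B$ be an event in the spins and the disorder, and $\gamma$ a function of the disorder, with translates $B_x$ and $\gamma_x$. Suppose that $\pi(\bigcap_{x\in I}B_x)\le\prod_{x\in I}\gamma_x$ whenever the points of $I$ are at mutual $\ell^\infty$-distance at least $\rho$. If $N\ge2\rho$, then
$$\mathbb P(B\text{ holds at time }t)\le(2\rho)^df_N(t)+2\,\mathbb E\gamma .$$

*Proof.* Choose such an $I$ with $|I|\ge(N/2\rho)^d$, and let $S=\sum_{x\in I}1_{B_x}$. Expanding $e^S=\prod(1+(e-1)1_{B_x})$ gives $\ln\pi(e^S)\le2\sum_I\gamma_x$. Now $\mu_t(S)$ is at most the relative entropy plus $\ln\pi(e^S)$. Average over the disorder and divide by $|I|$. ∎

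## 3. Analytical results

**Theorem.** For every $d\ge2$ there are constants $p_0,C_*>0$ with the following property. Suppose that
$$0<p\le p_0,\qquad 0<a\le1,\qquad C_*\,T\ln(1/p)\le a^9 .\tag{3}$$
Then for all sufficiently large $t$ and all $N\ge t$, with $s=t^{a/(4d)}$,
$$f_N(s)>s^{-a}\quad\text{or}\quad f_N(t)>t^{-a}.$$

**Corollary.** Let $0<p\le p_0$, and suppose that $a_*=[C_*T\ln(1/p)]^{1/9}\le1$. Then $f(t)$ is not $O(t^{-\phi})$ for any $\phi>a_*$. In particular, the LS decay $f\sim t^{-1/3}$ is false whenever $T\ln(1/p)<3^{-9}/C_*$.

Indeed, $f=O(t^{-\phi})$ would violate both alternatives of the theorem, with $a=a_*$, for large $t$ and then large $N$.

The proof is by contradiction. If the free energy is small at time $s$, two distant traps have chosen independent phases, and too little free energy remains to reverse them. If it is also small at time $t$, the two traps must by then be in the same phase.

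### 3.1 Construction of a trap

Constants $C$ depend only on $d$. We first choose $p_0$ small, then $C_0\ge500d$ large, and then $C_*$ large. For an integer $u$, set
$$\kappa=\lceil C_0/a^2\rceil,\qquad K=3^{d-1}d\kappa,\qquad\Lambda=8d\kappa^2K,\qquad m=\lceil\sqrt\kappa\,\rceil,$$
$$w=3\Lambda u,\qquad\ell=w/K,\qquad A=(\Lambda u)^{d-1},\qquad D=A/\kappa .$$
All statements below hold for $u$ large, with $d,p,T,a$ fixed. Powers of $u$ are then negligible compared with $e^{\beta D}$. Condition (3) makes $\beta/[\kappa^{9/2}\ln(1/p)]$ as large as we wish.

For $1\le j\le2\Lambda$, let $w_j=3u\min(j,\Lambda)$. We define the following sets.

- *Chamber* $j$ is the box $\{(j-1)\ell<x_1<j\ell\}\times\{1,\dots,w_j\}^{d-1}$. Its sections at fixed $x_1$ are its *layers*.
- *Plate* $j$ consists of the sites with $x_1=j\ell$ and $x_2,\dots,x_d\in\{3,6,\dots,w_j\}$. These sites are called *ports*.
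- A plate is *wide* if $j\ge\Lambda$. A wide plate has $A$ ports, while plate 1 has fewer than $D$.
- The *trap* $V$ is the union of all chambers and plates, and $v=|V|$.

Thus $V$ is a slowly widening stack of chambers that communicate through the ports.

Fix a port $z$ of the last plate, and call $z+e_1$ the *door*. The *wall* consists of all other sites outside $V$ that are adjacent to $V$. The *frame* of a chamber consists of its first layer, its last layer, and the column $x_2=\dots=x_d=1$ joining them.

We prescribe that the wall be disordered. We also prescribe that the ports, and all sites of each chamber within $\ell^\infty$-distance $m$ of its frame, be ordinary. This fixes at most $C\Lambda mA\le C\kappa^{9/2}D$ sites, so it has probability at least $e^{-\beta D/4}$. At most one active bond, the one through the door, then leaves $V$.

Two bonds of a chamber are *adjacent* if they share a site or lie on a common unit square. At most $C^k$ connected sets of $k$ bonds contain a given bond.

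Call a connected set of bonds in a chamber *bad* if it contains a frame bond, has at least $m$ bonds, and more than half of them are inactive. Let $Z_j$ be the sum of the sizes of all bad sets in chamber $j$, and $Z=\sum_jZ_j$. A bad set of $k$ bonds has at least $k/(4d)$ disordered endpoints. Given the prescribed sites, therefore,
$$\mathbb EZ\le C\Lambda A\sum_{k\ge m}k\,(Cp^{1/(4d)})^k\le C\kappa^4e^{-m}D$$
if $p_0$ is small.

Let $Q$ be a cube of side $v^3$ containing $V$ and its neighbors. The trap is *good* if

1. the prescription holds;
2. $Z\le D/100$;
3. $Q\setminus V$ contains at least $n=v^5$ disordered sites.

Given the first condition, the other two hold with probability at least $0.99$, by Markov's inequality and the law of large numbers. We let $R$ be the first $n$ disordered sites of $Q\setminus V$. They will serve as a particle reservoir. Until Section 3.5 we fix a good trap.

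### 3.2 Energy cost of interfaces in the trap

Let $\sigma$ be a configuration on $V$. In each chamber, retain only those connected components of broken bonds that contain a frame bond.

Every unit square has an even number of broken bonds, all in one component. The retained bonds thus meet every unit square an even number of times. Since a chamber is a box, they are the broken bonds of some configuration $\tau$. The frame is connected, so we can take $\tau=\sigma$ on it. We also set $\tau=\sigma$ on the ports.

Let $\Gamma_j$ be the set of bonds broken in $\tau$ that have an endpoint in chamber $j$. Let $X_j$ be the number of active bonds in $\Gamma_j$, and $X(\sigma)=\sum_jX_j$.

A *line* is a line parallel to $e_1$ that passes through ports. Its *piece* in chamber $j$ consists of its bonds in $V$ that have an endpoint in that chamber. Let $Y_j$ be the number of pieces in chamber $j$ that contain a bond of $\Gamma_j$.

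**Lemma 2.**

(i) $X_j\ge|\Gamma_j|/2-Z_j$ and $X_j\ge Y_j-Z_j$.

(ii) If plate $j$ has at least $k$ ports of each sign, then $X_j\ge k/(8K)-Z_j$.

*Proof.* (i) Bonds at ports are active. So are all bonds of a retained component of size less than $m$, because it stays within distance $m$ of the frame. Bad components have total size at most $Z_j$.

Any other component, of size $k\ge m$, has at least $k/2$ active bonds. It contains bonds of at most $k/2$ lines. To see this, take its bond on each such line together with an adjacent bond of the component. These pairs are disjoint, since lines are at distance at least 3. Both inequalities follow.

(ii) If $Y_j\ge k/2$, apply (i). Otherwise $\tau$ is plus throughout at least $k/2$ pieces, and minus throughout at least $k/2$ others. Every layer of the chamber then has at least $k/2$ spins of each sign.

Such a layer has at least $k/(2w)$ broken bonds. Indeed, join each ordered pair of opposite spins by the path that changes the coordinates in order. There are at least $kw_j^{d-1}/2$ pairs, and each bond lies on at most $w_j^d$ paths. Hence $|\Gamma_j|\ge(\ell-1)k/(2w)\ge k/(4K)$, and (i) applies. ∎

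Let $\pi_h$ be the Ising measure on $V$ with free boundary conditions and additional weight $e^{h\sum_x\sigma_x}$. The *gate* of a port consists of the port and its neighbors in $V$. Define the *plus well* $\mathcal W_+$ as the event that, on every plate, fewer than $D$ gates contain a minus spin. The minus well $\mathcal W_-$ is its spin reversal.

**Lemma 3.** For every $h$ and every $y\le2A$,
$$\pi_h(X\ge y)\le e^{-2\beta y+\beta D/100}.\tag{4}$$
Moreover, $\pi_0(\mathcal W_+\cup\mathcal W_-)\ge1-e^{-\beta D/50}$, and $\pi_h(\mathcal W_+)\ge1/3$ for $h\ge0$.

*Proof.* If $X=k$, then $\Gamma=\bigcup_j\Gamma_j$ has at most $2k+D$ bonds by Lemma 2. In each chamber, the retained bonds together with the frame bonds form a connected set. The frames and ports involve at most $C\Lambda A$ bonds. So there are at most $C^{k+\Lambda A}$ possibilities for $\Gamma$, and (2) gives
$$\pi_h(X=k)\le C^{k+\Lambda A}e^{-2\beta k}.$$
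For $0\le y\le2A$, the sum over $k\ge y$ is at most $e^{C\Lambda A-2\beta y}$. Since $\Lambda A\le C\kappa^4D$, this proves (4). For $y<0$ the bound is trivial.

Now let $\sigma$ lie in neither well. If each of the last $K$ plates has at least $D/4$ ports of each sign, then $X\ge D/32-Z$ by Lemma 2(ii).

Otherwise one of these wide plates has fewer than $D/4$ ports of some sign, say minus. As $\sigma\notin\mathcal W_+$, at least $D$ lines contain a minus gate spin. At least $3D/4$ of them are plus on that wide plate, so $X\ge3D/4-Z$.

In both cases $X\ge D/50$, and (4) gives the second claim. The last claim follows from symmetry at $h=0$ and the FKG inequality, since $\mathcal W_+$ is increasing. ∎

### 3.3 Escape from the bottleneck in an arbitrary field

Let $q_-$ be the smallest number of minus ports on a wide plate, and $q_+$ the smallest number of plus ports. Define
$$\mathcal B_1=\{q_-=D\},\qquad\mathcal B_2=\{q_+=D\},\qquad\mathcal B_0=\{q_-,q_+<D\}\cup\{q_-,q_+>D\}.$$
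Write $\sigma^x$ for $\sigma$ flipped at $x$, and $\nabla_xG(\sigma)=G(\sigma^x)-G(\sigma)$.

**Lemma 4.** Suppose that $i=1$ and $h\ge0$, or $i=2$ and $h\le0$, or $i=0$ and $h=0$. Then every function $G$ satisfies
$$\pi_h(1_{\mathcal B_i}G^2)\le e^{28\beta D}\sum_{x\in V}\pi_h\big((\nabla_xG)^2\big)+e^{-\beta A/2}\pi_h(G^2).\tag{5}$$

The first exponent is of order $\beta A/\kappa$, much smaller than the second. This separation drives the theorem. The proof uses the complementary-configuration encoding of paths due to Jerrum and Sinclair [13].

*Proof.* By symmetry we may assume $i\ne2$. Call a plate *mixed* if it has at least $D$ ports of each sign.

*Step 1: choice of a sweep.* We assign to $\sigma\in\mathcal B_i$ a starting plate $j_0$ and a direction $\mathbf e=\pm e_1$.

(a) Suppose that $q_-=D$, or that $q_-,q_+<D$. Start at a wide plate with $q_-$ minus ports. If some wide plate has at least $3A/4$ minus ports, move toward it. This is always the case when $q_+<D$. Otherwise all wide plates are mixed, and we move toward a side containing at least $\Lambda/2\ge4\kappa K$ of them.

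(b) Suppose that $q_-,q_+>D$. All wide plates are mixed, but plate 1 is not. Start at the last plate that is not mixed, and take $\mathbf e=e_1$. It has fewer than $D$ ports of some sign. Since $h=0$ here, spin reversal lets us treat only the configurations for which that sign is minus.

This splits $\mathcal B_i$ into at most $8\Lambda$ classes. Fix one class. Its starting plate has at most $D$ minus ports.

*Step 2: the path.* Draw $\zeta$ from $\pi_h(\cdot\mid\mathcal W_+)$, and overwrite $\sigma$ by $\zeta$ one site at a time. Begin with plate $j_0$, and continue chamber by chamber in direction $\mathbf e$ to the end of the trap. Within a chamber, take the columns parallel to $e_1$ in lexicographic order. Traverse each in direction $\mathbf e$, finishing with the port at its far end if there is one.

Let $W$ be the set overwritten at a given step. The current configuration $\eta$ equals $\zeta$ on $W$ and $\sigma$ elsewhere. Let $\eta'$ equal $\sigma$ on $W$ and $\zeta$ elsewhere. The map $(\sigma,\zeta)\mapsto(\eta,\eta')$ is a bijection, and
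$$\pi_h(\sigma)\pi_h(\zeta)=\pi_h(\eta)\pi_h(\eta')\exp\Big[\beta\sum_{x\in W,\,y\in V\setminus W}J_{xy}(\sigma_x-\zeta_x)(\sigma_y-\zeta_y)\Big].\tag{6}$$
Each term of the sum is at most 4, and vanishes unless $\sigma_x\ne\zeta_x$. The bonds leaving $W$ are of three kinds.

- *Backward bonds* leave plate $j_0$ in direction $-\mathbf e$. At most $2D$ of them have $\sigma_x\ne\zeta_x$.
- *Forward bonds* $(x,x+\mathbf e)$ leave ports of at most two plates. There is at most one on each line. At most $2D$ of them belong to a gate containing a minus spin of $\zeta$. Any other forward bond that contributes has $\eta'_x=-1$ and $\eta'_{x+\mathbf e}=+1$. Let $b=b(\eta')\le A$ be the number of forward bonds with these two values.
- The remaining bonds belong to the chamber being swept. They number at most $(d-1)\ell w^{d-2}+1\le D$.

The exponential in (6) is therefore at most $e^{4\beta(b+5D)}$.

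*Step 3: the cost is already paid in $\eta'$.* We claim that
$$X(\eta')\ge2b-3D.\tag{7}$$
Let $\tau$ be the configuration associated with $\eta'$ in Section 3.2. It agrees with $\eta'$ on all gates. Each of the $b$ forward bonds therefore gives a broken piece ahead of its port. If the same line has a plus port on plate $j_0$, it has another broken piece behind.

In case (a), every line passes through plate $j_0$, and at most $D$ lines are minus there. Lemma 2(i) gives $X\ge2b-D-Z$.

In case (b), let $j$ index the chamber being swept, with $j=j_0$ while the starting plate is overwritten. If $j\le j_0+8\kappa K$, the number of lines through plate $j$ that miss plate $j_0$ is at most
$$(d-1)\,8\kappa Ku\,(\Lambda u)^{d-2}\le D.$$
Hence $X\ge2b-2D-Z$.

If instead $j>j_0+8\kappa K$, then $W$ contains the $8\kappa K$ mixed plates following plate $j_0$. By Lemma 2(ii), their chambers contribute at least $A-Z\ge b-Z$ to $X$. The forward bonds belong to later chambers and contribute $b$ more. This proves (7).

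At the final step only backward bonds remain, so the exponential in (6) is at most $e^{8\beta D}$. At that step
$$X(\eta')\ge A/2-D.\tag{8}$$
Indeed, by Step 1, either at least $3A/4-D$ lines change sign between two plates in $W$, or $W$ contains $4\kappa K$ mixed plates. Lemma 2 applies in both cases.

*Step 4: summation.* Let $\lambda(\eta)$ be the total weight $\pi_h(\sigma)\pi_h(\zeta\mid\mathcal W_+)$ of the pairs that produce $\eta$ at a given step, with $\sigma$ in the chosen class. Equations (4), (6) and (7), with $\pi_h(\mathcal W_+)\ge1/3$, give
$$\lambda(\eta)\le3\pi_h(\eta)\sum_{b=0}^Ae^{4\beta(b+5D)}\pi_h(X\ge2b-3D)\le3(A+1)e^{27\beta D}\pi_h(\eta).$$
At the final step, (8) gives instead $\lambda(\eta)\le3e^{11\beta D-\beta A}\pi_h(\eta)$.

Let $\eta_k$ be the configuration after the $k$th site $x_k$ is overwritten. By Cauchy–Schwarz,
$$G(\sigma)^2\le2G(\eta_{\rm final})^2+2v\sum_k\big(\nabla_{x_k}G(\eta_k)\big)^2 .$$
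Average this inequality with the above weights and sum over the classes. Absorbing powers of $u$ gives (5). ∎

### 3.4 Passage to spin-exchange kinetics

We return to the whole torus. Let $M=\sum_{x\in V\cup R}\sigma_x$. It is even, since $v+v^5$ is even. Define the bottleneck
$$\mathcal B=\big(\{M\ge0\}\cap\mathcal B_1\big)\cup\big(\{M\le0\}\cap\mathcal B_2\big)\cup\big(\{M=0\}\cap\mathcal B_0\big).$$

**Lemma 5.**

(i) Every sequence of exchanges leading from one well to the other visits $\mathcal B$.

(ii) Every function $F$ satisfies
$$\pi(1_{\mathcal B}F^2)\le e^{29\beta D}\mathcal E_Q(F)+e^{-\beta A/3}\pi(F^2).\tag{9}$$

*Proof.* (i) Label a configuration outside $\mathcal B$ as follows. If $M\ge0$, its label is the sign of $D-q_-$. If $M\le0$, its label is the sign of $q_+-D$. The two rules agree at $M=0$, because $\mathcal B_0$ is excluded.

An exchange changes $M$ by at most 2 and each $q_\pm$ by at most 1. An exchange between two configurations outside $\mathcal B$ thus preserves the label. The two wells have opposite labels.

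(ii) Condition on $M$ and on all spins outside $V\cup R$. Call the resulting measure $\nu$, and its marginal on $V$ $\nu_V$. By symmetry, assume $M\ge0$. Let $k\le(n+v)/2$ be the number of minus spins in $V\cup R$.

Given a configuration on $V$ with $j$ minus spins, the reservoir is uniform among its $\binom n{k-j}$ possible states. Put
$$G(\sigma)=\nu(F^2\mid\sigma_V=\sigma)^{1/2}.$$
Suppose that $\sigma$ and $\sigma^x$ both lie in the support of $\nu_V$. Exchanging $x$ with a uniformly chosen opposite spin of $R$ couples the two conditional measures. The triangle inequality in $L^2$ then gives
$$\big(\nabla_xG(\sigma)\big)^2\le\sum_{y\in R}\nu\big((\nabla_{xy}F)^2\mid\sigma_V=\sigma\big),\tag{10}$$
where $\nabla_{xy}$ refers to exchanging the distant sites $x$ and $y$. We distinguish two cases.

*Case $k\ge2v^2$.* Define $h\ge0$ by $e^{-2h}=k/(n+v-k)$, so that $h=0$ when $M=0$. For $0\le j<v$,
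$$e^{2h}\,\frac{\binom n{k-j-1}}{\binom n{k-j}}=\Big(1-\frac jk\Big)\frac{n+v-k}{n-k+j+1}\in\Big[1-\frac1{2v},\,1+\frac1v\Big].$$
A product of at most $v$ such factors lies in $[1/2,e]$. Allowing for the door bond, $\nu_V/\pi_h$ and its inverse are bounded by $6e^{2\beta}$. So (5) holds for $\nu_V$, up to a constant factor.

*Case $k<2v^2$.* Here $M>0$, so only $\mathcal B_1$ matters. Its configurations have at least $D$ minus spins in $V$. Flipping any minus spin of $V$ multiplies $\nu_V$ by at least
$$e^{-4d\beta}\,\frac{n-k+j}{k-j+1}\ge v^2.$$
Flip the first $D$ minus spins in a fixed order. After $i$ flips, each configuration has at most $v^i$ preimages. The transported measure is therefore at most $v^{-i}\nu_V$. Cauchy–Schwarz gives
$$\nu_V(1_{\mathcal B_1}G^2)\le2D^2\sum_x\nu_V\big((\nabla_xG)^2\big)+2v^{-D}\nu_V(G^2),$$
where only flips within the support are counted. For large $u$, this is stronger than (5).

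Insert (10) in both cases and average over the conditioning. We obtain
$$\pi(1_{\mathcal B}F^2)\le C_\beta\, e^{28\beta D}\sum_{x\in V,\,y\in R}\pi\big((\nabla_{xy}F)^2\big)+e^{-\beta A/3}\pi(F^2),$$
where $C_\beta$ does not depend on $u$.

It remains to decompose a distant exchange into nearest-neighbor ones. This step is standard (cf. [14]). Say $\sigma_x=+1$ and $\sigma_y=-1$. Fix a self-avoiding path from $x$ to $y$ in $Q$, and let $z_1,\dots,z_r=y$ be its successive minus sites. Put $z_0=x$. For $i=1,\dots,r$ in turn, move the minus spin at $z_i$ back to $z_{i-1}$ through the intervening plus spins.

The net effect is the exchange of $x$ and $y$. Each bond is used once, and every intermediate configuration differs from $\sigma$ at no more than four sites of the path. Such a configuration has weight at least $e^{-16d\beta}\pi(\sigma)$ and at most $(|Q|+1)^4$ preimages. Also $c_e\ge e^{-8d\beta}$. Hence
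$$\pi\big((\nabla_{xy}F)^2\big)\le C_\beta|Q|^5\mathcal E_Q(F).$$
Absorbing powers of $u$ proves (9). ∎

### 3.5 Proof of the theorem

Suppose that $f_N(s)\le s^{-a}$ and $f_N(t)\le t^{-a}$ for some large $t$ and some $N\ge t$. Below, $o(1)$ refers to $t\to\infty$, uniformly in $N$.

Choose the smallest $u$ with $e^{\beta A/4}\ge t$. Then
$$e^{\beta D}=t^{4/\kappa+o(1)},\qquad|Q|=t^{o(1)},\qquad f_N(s)\le t^{-a^2/(4d)}\le t^{-125/\kappa}.$$
Let $r=\lceil s^2\rceil$. Let $\mathcal G$ be the event that the trap $V$ and its translate by $re_2$ are both good. Their cubes are disjoint, so $\mathbb P(\mathcal G)\ge e^{-\beta D}$.

*Step 1: both traps lie in wells at times $s$ and $t$.* Let $B$ be the event that $\mathcal G$ holds and $V$ is in neither well. Under $\pi$, translates of $V$ spaced by $\rho=v^3+1$ are independent given the spins outside them. For a good trap, the conditional law is at most $e^{2\beta}\pi_0$.

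By Lemma 3, we may apply Lemma 1 with $\gamma=e^{2\beta-\beta D/50}1_{\mathcal G}$. At either time, the probability of $B$ given $\mathcal G$ is at most
$$t^{o(1)}f_N(s)/\mathbb P(\mathcal G)+o(1)=o(1).$$
The same holds for the second trap.

*Step 2: neither trap changes wells between $s$ and $t$.* After the first visit to $\mathcal B$, the spins in $Q$ stay unchanged for a time $1/(2d|Q|)$ with probability at least $1/e$. For fixed disorder, the probability of a visit during $[s,t]$ is thus at most
$$6d|Q|\int_s^{t+1}\mu_{t'}(\mathcal B)\,dt'.$$
Apply (9) to $F_{t'}$ and use (1). The probability of a visit, given $\mathcal G$, is at most
$$6d|Q|\Big[\frac{e^{29\beta D}|Q|f_N(s)}{\mathbb P(\mathcal G)}+(t+1)e^{-\beta A/3}\Big]\le t^{o(1)}\big[t^{-5/\kappa}+t^{-1/3}\big]=o(1).$$
Lemma 5(i) gives the claim.

*Step 3: the wells are opposite with probability about $1/2$.* Realize the dynamics with independent rate-one clocks on the bonds. Influence can reach a trap from distance $r/3$ by time $s$ only along a chain of at least $k=\lfloor r/C\rfloor$ successive rings at nearby bonds. This has probability at most $|Q|(Cs)^k/k!=o(1)$.

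Up to this error, the two traps evolve until time $s$ as if confined to disjoint neighborhoods. These confined evolutions are independent, and each is symmetric under spin reversal. Together with Steps 1 and 2, this yields
$$\mathbb P(\text{opposite wells at time }t\mid\mathcal G)\ge\tfrac12-o(1).\tag{11}$$

*Step 4: opposite wells are unlikely at time $t$.* Let $\mathcal O$ be the event that, within a fixed cube of side $3r$ around the traps, one open cluster contains more than half the ports of the last plate of each trap. Opposite wells exclude $\mathcal O$.

We estimate $\mathcal O$ in the independent percolation of Section 2, averaging over the unprescribed disorder. Put $\theta=2p+2e^{-2\beta}$. Any $k$ bonds that avoid the walls include $k/(4d)$ bonds with no common site. They are therefore all inactive or closed with probability at most $\theta^{k/(4d)}$.

Consider two sites of a large box that avoids the walls and has comparable side lengths. They are connected inside it except with probability $\varepsilon(\theta)+o(1)$, where $\varepsilon(\theta)\to0$ as $\theta\to0$. This is the usual Peierls estimate. Join the sites by at most $d$ coordinate segments, each lying in a planar section of the box. A dual path of length $k$ separating the ends of a segment either passes within distance $k$ of an end, or is at least as long as the shorter side of the section. Paths of the first kind number at most $Ck^23^k$, and those of the second kind contribute $o(1)$.

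Apply this estimate in the last chamber of each trap. By Markov's inequality, $z$ is connected to more than half the ports of its plate except with probability $2\varepsilon+4\theta+o(1)$, and likewise for $z+re_2$.

Apply it also in a cube beyond the doors that has $z+2e_1$ and $z+2e_1+re_2$ as corners. Including the four bonds at the doors, $\mathcal O$ fails with probability at most $1/100$, provided $p_0$ is small and $C_*$ is large. Given $\mathcal G$, this probability is at most $1/50$.

Now let $B$ be the event that $\mathcal G$ holds and the wells are opposite. Let $\gamma$ be $1_{\mathcal G}$ times the percolation probability that $\mathcal O$ fails. The complement of $\mathcal O$ is decreasing, so the domination of Section 2 verifies the hypothesis of Lemma 1 with $\rho=4r$. Therefore
$$\mathbb P(\text{opposite wells at time }t\mid\mathcal G)\le\frac{(8r)^df_N(t)}{\mathbb P(\mathcal G)}+\frac1{25}\le t^{-a/2+4/\kappa+o(1)}+\frac1{25}.$$
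Since $4/\kappa<a/2$, this contradicts (11) for large $t$. ∎

## 4. Conclusions

We have proved that randomly placed disordered sites slow the conserved relaxation of a quenched mixture below the LS rate. The result holds in every dimension $d\ge2$, for every concentration $0<p\le p_0(d)$, at low temperature. The decay exponent of the excess free energy is at most $C[T\ln(1/p)]^{1/9}$. The finite-time LS behavior reported in [6] thus cannot be the general asymptotic law for the free energy of this Hamiltonian. The vanishing of the exponent as $T\to0$ agrees qualitatively with [4], and the bound is compatible with the logarithmic growth predicted in [3].

The result has the following limits.

- It concerns the free energy. It bounds the growth exponent of $L(t)$ under the usual scaling assumption $f\le\text{const}/L$, but gives no unconditional bound on the length read from $C(r,t)$. Rare traps might dominate $f$.
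- It gives a lower bound at one of two related times, not at every time. We do not expect the power $1/9$ to be sharp.
- The constants are not optimized, and we make no claim at the temperature $T=1$ simulated in [6].
- The kinetics obeys the Metropolis rule on every bond. Reference [6] also describes accepting every exchange that involves a disordered site. That variant is not reversible with respect to $\pi$ and is not covered, nor is the regular arrangement of sites.

It would be of interest to extend the bound to the correlation length, and to all temperatures below the critical one.

## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids **19**, 35 (1961).

[3] D. A. Huse and C. L. Henley, Phys. Rev. Lett. **54**, 2708 (1985).

[4] R. Paul, S. Puri and H. Rieger, *Domain growth in Ising systems with quenched disorder*, arXiv:cond-mat/0502541.

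[5] F. Corberi et al., *Scaling in the aging dynamics of the site-diluted Ising model*, arXiv:1306.5147; *Phase ordering in 3d disordered systems*, arXiv:1509.05308.

[6] A. Singh, A. Singh and A. Chakraborti, *Effect of bond-disorder on the phase-separation kinetics of binary mixtures: a Monte Carlo simulation study*, arXiv:1704.08448.

[7] S. Shrivastava and A. Singh, *Phase separation kinetics of binary mixture in the influence of bond disorder: Sensitivity to quench temperature*, arXiv:2111.07149.

[8] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[9] D. A. Huse and D. S. Fisher, Phys. Rev. B **35**, 6841 (1987).

[10] M. Wouts, *Slow dynamics for the dilute Ising model in the phase coexistence region*, arXiv:1206.2952.

[11] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[12] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

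[13] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).

[14] S. L. Lu and H.-T. Yau, Commun. Math. Phys. **156**, 399 (1993).
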